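\documentclass[12pt,reqno,a4paper]{amsart}
\title[Signed constellations]{Signed constellations, log-concavity of
$h$-polynomials and $\tau$-tilting finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{question}[proposition]{Question}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{abstract}
We construct a family of $\tau$-tilting finite algebras from systems of
signed stars, and compute their $h$-polynomials by a decomposition
resembling Br\"and\'en's treatment of sign-graded posets. It follows
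that the $h$-polynomial of a $\tau$-tilting finite algebra need be
neither real-rooted nor log-concave. This answers two questions of Aoki,
Higashitani, Iyama, Kase and Mizuno. Counterexamples with $n$ simple
modules exist precisely when $n\geq 6$. We also prove that, up to a power
of the variable, every $\gamma$-nonnegative polynomial is a limit of
rescaled $h$-polynomials of such algebras. Consequently their zeros are
dense in the complex plane, and the sequence counting $\tau$-rigid pairs
by their number of summands can have arbitrarily many peaks.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Aoki, Higashitani, Iyama, Kase and Mizuno \cite{ahikm} showed that the
$h$-polynomial of a $\tau$-tilting finite algebra, which counts its
semibricks by their number of summands, is symmetric and unimodal. They
asked whether it has any of three stronger properties: real-rootedness,
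log-concavity and $\gamma$-nonnegativity. Here we show that the first two
fail, and we determine the ranks in which they do. We then show that
every closed condition on these polynomials which is unaffected by
scaling and shifting is already implied by $\gamma$-nonnegativity.

All algebras are finite-dimensional over a fixed algebraically closed
field $K$. For background on $\tau$-tilting theory see \cite{air,dij}.
The \emph{rank} $n$ of an algebra $\Lambda$ is the number of its simple
modules, and we write $P_v$, $v\in V$, for its $n$ indecomposable
projective right modules. A \emph{two-term complex} is a map
$X=(d_X:X^{-1}\to X^0)$ of finitely generated projective modules,
considered in the homotopy category. Its \emph{$g$-vector}
$g(X)\in\Z^V$ has as its $v$th coordinate the multiplicity of $P_v$ in
$X^0$ minus the multiplicity of $P_v$ in $X^{-1}$. Put
\begin{equation}\label{ext}
E(X,Y)=\frac{\Hom(X^{-1},Y^0)}
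{d_Y\circ\Hom(X^{-1},Y^{-1})+\Hom(X^0,Y^0)\circ d_X}.
\end{equation}
This is the space of homotopy classes of maps $X\to Y[1]$. The complex
$X$ is \emph{presilting} if $E(X,X)=0$, and $\Lambda$ is
\emph{$\tau$-tilting finite} if it has only finitely many indecomposable
two-term presilting complexes up to isomorphism. These are the vertices
of a simplicial complex $\Delta(\Lambda)$, whose faces are the sets of
vertices with presilting direct sum. The faces with $i$ elements
correspond to the basic $\tau$-rigid pairs with $i$ summands \cite{air},
and we denote their number by $f_i(\Lambda)$. We use the following
theorem.

\begin{theorem}[Adachi--Iyama--Reiten \cite{air}, Demonet--Iyama--Jasso
\cite{dij}]\label{gvec}
Two-term presilting complexes with the same $g$-vector are isomorphic.
If $\Lambda$ is $\tau$-tilting finite of rank $n$, then
$\Delta(\Lambda)$ is a triangulation of the $(n-1)$-sphere.
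\end{theorem}

The \emph{$h$-polynomial} $h(\Lambda;t)=\sum_i h_i(\Lambda)t^i$ of a
$\tau$-tilting finite algebra is given by
\begin{equation}\label{hdef}
\sum_{i=0}^n f_i(\Lambda)\Big(\frac{t}{1-t}\Big)^i
=\frac{h(\Lambda;t)}{(1-t)^n}.
\end{equation}
Being symmetric, it has a unique expansion
\begin{equation}\label{gamma}
h(\Lambda;t)=\sum_{k=0}^{\lfloor n/2\rfloor}
\gamma_k(\Lambda)\,t^k(1+t)^{n-2k},
\end{equation}
and we put $\gamma(\Lambda;z)=\sum_k\gamma_k(\Lambda)z^k$. As in
\cite{branden}, let $S_+^d$ be the cone spanned by the polynomials
$t^k(1+t)^{d-2k}$, $0\leq k\leq d/2$. Its members are called
\emph{$\gamma$-nonnegative}.

\begin{question}[Aoki--Higashitani--Iyama--Kase--Mizuno, \cite{ahikm}]
\label{question}
Let $\Lambda$ be $\tau$-tilting finite.
\begin{itemize}
\item[(a)] Is $h(\Lambda;t)$ real-rooted?
\item[(b)] Is it log-concave, that is, is $h_i^2\geq h_{i-1}h_{i+1}$ for
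all $i$?
\item[(c)] Is it $\gamma$-nonnegative?
\end{itemize}
\end{question}

Property (a) implies the other two. It holds, for instance, for path
algebras and preprojective algebras of type $A$, which give the Narayana
and the Eulerian polynomials. We answer (a) and (b). We do not decide (c)
in general, although all our examples satisfy it.

Since $E$ is additive in each argument, the sphere $\Delta(\Lambda)$ is
\emph{flag}: a set of vertices is a face as soon as all its pairs are.
For flag spheres the following is known.

\begin{theorem}[Gal, \cite{gal}]\label{galthm}
The $h$-polynomial of a flag triangulation of a sphere of dimension at
most four is real-rooted. In every higher dimension there is a flag
sphere for which this fails.
\end{theorem}

Gal's examples are built by subdividing edges, and do not come with an
algebra. The same goes for the barycentric subdivisions with
non-log-concave $h$-polynomials found by Faustini, Ferroni and Piazza
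\cite{ffp}. On the algebraic side, examples of Kase, see
\cite[Example 4.3]{ahikm}, show that $\Delta(\Lambda)$ can be
arbitrarily large already in rank two, and the fans of $g$-vectors in
rank two are studied in \cite{ahikm2}. Our algebras have this feature in
every rank at least two.

The method has a parallel in Br\"and\'en's paper \cite{branden}. He records a
labeling of a poset by signs on its edges, and splits the generating
function of a sign-graded poset into terms each of which is a power of
$t$ times a product of Eulerian polynomials. All the terms have the same
center of symmetry, so their sum lies in $S_+^d$. We build algebras for
which the generating function of all $g$-vectors splits in this way, but
where the terms carry weights that we are free to choose. Sorting
two-term complexes by the signs of their $g$-vectors is the sign
decomposition of Aoki \cite{aoki}, who used it for algebras with radical
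square zero.

The algebras are defined in Section \ref{const}, and their presilting
complexes are determined in Section \ref{complexes}. Section \ref{hpol}
contains the formula for the $h$-polynomial. In Section \ref{counter} we
answer Question \ref{question} (a) and (b), and in Section \ref{limits}
we prove the limit theorem and derive its consequences.

\section{Signed constellations}\label{const}

Let $V$ be a set with $n$ elements. A \emph{signed star} $s$ on $V$
consists of a \emph{center} $c\in V$, one or two \emph{leaves} in
$V\setminus\{c\}$, and a sign $\epsilon(s)\in\{-1,1\}$. We say that the
center has sign $\epsilon(s)$ in $s$, and that the leaves have sign
$-\epsilon(s)$ in $s$. The star has one \emph{edge} for each leaf,
joining that leaf to the center. Thus each edge has a positive end and a
negative end.

\begin{definition}\label{constdef}
A \emph{signed constellation} $\Gamma$ on $V$ is a set of signed stars
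such that every element of $V$ has sign $1$ in at most one of them and
sign $-1$ in at most one of them, together with a positive integer
\emph{weight} $N_a$ for each edge $a$ of each star.
\end{definition}

Edges of different stars are regarded as different. For an edge $a$,
let $\pi_a(0)$ be its leaf, and let $\pi_a(i)$ be its center for
$1\leq i\leq N_a$.

\begin{definition}
The algebra $\Lambda_\Gamma$ has a basis consisting of orthogonal
idempotents $e_v$, $v\in V$, and of elements $x^a_{ij}$, where $a$ is an
edge of a star $s$, $0\leq i,j\leq N_a$, and
\[
i>j\ \text{ if }\epsilon(s)=1,\qquad i<j\ \text{ if }\epsilon(s)=-1.
\]
The nonzero products of basis elements are
\[
e_ve_v=e_v,\qquad
e_{\pi_a(i)}x^a_{ij}=x^a_{ij}=x^a_{ij}e_{\pi_a(j)},\qquad
x^a_{ij}x^a_{jl}=x^a_{il}.
\]
\end{definition}

This algebra is associative, since it embeds in
$K^V\times\prod_a\mathrm{Mat}_{N_a+1}(K)$. Indeed, send $x^a_{ij}$ to
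the $(i,j)$ matrix unit in the factor $a$. Send $e_v$ to the $v$th unit
vector of $K^V$ together with, in each factor $a$, the diagonal
projection onto the coordinates in $\pi_a^{-1}(v)$. The $x^a_{ij}$ span
a nilpotent ideal with quotient $K^V$. Hence $\Lambda_\Gamma$ has rank
$n$, and its indecomposable projective modules are
$P_v=e_v\Lambda_\Gamma$.

We identify $\Hom(P_u,P_v)$ with $e_v\Lambda_\Gamma e_u$, acting by left
multiplication. Two facts can be read off from the definition.

\begin{lemma}\label{basic}
Let $\Gamma$ be a signed constellation.
\begin{itemize}
\item[(i)] If $u\neq v$, then $\Hom(P_u,P_v)=0$ unless some edge has
negative end $u$ and positive end $v$. There is at most one such edge.
\item[(ii)] Reversing the signs of all stars replaces $\Lambda_\Gamma$
by its opposite algebra.
\end{itemize}
\end{lemma}

The functor $\Hom(-,\Lambda)[1]$ is a duality between the two-term
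complexes over $\Lambda$ and those over its opposite. It negates
$g$-vectors and interchanges the arguments of $E$. By (ii), it therefore
transfers statements about stars of sign $1$ to stars of sign $-1$.

\section{The presilting complexes of a constellation}\label{complexes}

Fix a signed constellation $\Gamma$, and write $x_+=\max(x,0)$. Let $s$
be a star of sign $1$ with center $c$ and set of leaves $L$. For
$v\in L$ we write $N_v$ and $x^v_{ij}$ in place of $N_a$ and $x^a_{ij}$,
where $a$ is the edge of $s$ with leaf $v$. Given integers
$k=(k_v)_{v\in L}$ with $0\leq k_v\leq N_v$, let
\[
X(k)=\Big(\bigoplus_{v\in L}P_v^{\,k_v}\longrightarrow P_c\Big),
\]
where the $j$th copy of $P_v$ is mapped by $x^v_{j0}$.

This complex is indecomposable. For otherwise, since its differential is
radical and $P_c$ is indecomposable, it would have a summand $P_v[1]$.
The differential would then vanish on a split monomorphism
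$P_v\to X(k)^{-1}$. But the composite of the two is a nontrivial linear
combination of $x^v_{10},\ldots,x^v_{k_v0}$.

\begin{lemma}\label{compatible}
With notation as above:
\begin{itemize}
\item[(i)] $E(X(k),X(l))=0$ if and only if
$\sum_{v\in L}(k_v-l_v)_+\leq 1$;
\item[(ii)] for $v\in L$, we have $E(P_v[1],X(l))=0$ if and only if
$l_v=N_v$;
\item[(iii)] $E(X,P_v[1])=0$ for every two-term complex $X$.
\end{itemize}
\end{lemma}

\begin{proof}
The space $\Hom(P_v,P_c)$ has the basis $x^v_{i0}$, $1\leq i\leq N_v$.
So a map $X(k)^{-1}\to P_c$ is a family of matrices $(M_v)_{v\in L}$,
where $M_v$ has size $N_v\times k_v$ and its $j$th column gives the map
on the $j$th copy of $P_v$.

We compute the denominator in \eqref{ext}. Right multiplication by any
element of the radical kills $x^v_{i0}$. Hence the maps that factor
through the differential of $X(l)$ are the families in which each $M_v$
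is supported on its first $l_v$ rows. Next, compose the differential $d$
of $X(k)$ with a basis element of $\Hom(P_c,P_c)$. The idempotent $e_c$
gives $d$ itself, which has ones on the main diagonal of every $M_v$ and
zeros elsewhere. The element $x^v_{ij}$, where $i>j$ and
$1\leq j\leq k_v$, gives the $(i,j)$ matrix unit of $M_v$. All other
basis elements give zero.

Thus $E(X(k),X(l))$ is the quotient, by the image of $d$, of a space
with a basis indexed by the triples
\[
(v,i,j)\qquad\text{with}\qquad l_v<i\leq j\leq k_v.
\]
The image of $d$ is the sum of the basis elements with $i=j$, which is
nonzero whenever there is a triple. So $E(X(k),X(l))$ vanishes exactly
when there is at most one triple, and this is (i).

Similarly, $E(P_v[1],X(l))$ is the quotient of $\Hom(P_v,P_c)$ by the
span of $x^v_{10},\ldots,x^v_{l_v0}$, which gives (ii). Part (iii) holds
because $P_v[1]$ is zero in degree $0$.
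\end{proof}

\begin{lemma}\label{onestar}
Let $b\geq 1$ and $p_v\geq 0$, $v\in L$, be integers. There is a
presilting complex
\[
\bigoplus_{v\in L}P_v^{\,p_v}\longrightarrow P_c^{\,b}
\]
which is a direct sum of $b$ complexes of the form $X(k)$ and of
$(p_v-N_vb)_+$ copies of $P_v[1]$ for each $v\in L$.
\end{lemma}

\begin{proof}
For each leaf $v$ write
\[
\min(p_v,N_vb)=k_v^{(1)}+\cdots+k_v^{(b)},
\]
with integer terms that differ from one another by at most one. These
terms lie between $0$ and $N_v$. List them in weakly increasing order
for one leaf, and in weakly decreasing order for the other leaf, if
there is one. Then each difference $k^{(i)}-k^{(j)}$ has at most one
positive coordinate, and such a coordinate equals $1$. Moreover, if
$p_v>N_vb$ then $k_v^{(i)}=N_v$ for all $i$. By Lemma \ref{compatible},
\[
\bigoplus_{i=1}^bX(k^{(i)})\oplus
\bigoplus_{v\in L}P_v[1]^{(p_v-N_vb)_+}
\]
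is presilting.
\end{proof}

Let $g\in\Z^V$. We say that an edge \emph{agrees} with $g$ if $g$ is
positive at its positive end and negative at its negative end. By
Definition \ref{constdef}, two edges that agree with $g$ and belong to
different stars have no common end. In particular, each $v\in V$ is the
leaf of at most one such edge, and we may define
\[
m_v(g)=
\begin{cases}
(|g_v|-N_a|g_c|)_+&\text{if an edge $a$ with leaf $v$ and center $c$
agrees with $g$,}\\
|g_v|&\text{if there is no such edge.}
\end{cases}
\]

\begin{theorem}\label{classification}
The algebra $\Lambda_\Gamma$ is $\tau$-tilting finite. Every $g\in\Z^V$
is the $g$-vector of exactly one two-term presilting complex up to
isomorphism, and this complex has $\sum_{v}m_v(g)$ indecomposable
summands, counted with multiplicity.
\end{theorem}

\begin{proof}
Consider the graph on $V$ formed by the edges that agree with $g$. Each
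of its components is an isolated vertex or is contained in one star. To
an isolated vertex $v$ assign $g_v$ copies of $P_v$ if $g_v\geq 0$, and
$-g_v$ copies of $P_v[1]$ otherwise. To a component with at least one
edge, contained in a star of sign $1$ with center $c$, assign the
complex of Lemma \ref{onestar} with $b=g_c$ and $p_v=(-g_v)_+$. For a
star of sign $-1$ use the dual complex.

Let $T$ be the direct sum of all these complexes. It has $g$-vector $g$,
and it has $\sum_v m_v(g)$ indecomposable summands. The modules $P_u$ in
$T^{-1}$ have $g_u<0$, and the modules $P_v$ in $T^0$ have $g_v>0$. By
Lemma \ref{basic}, a nonzero map between two such modules exists only if
$u$ and $v$ are joined by an edge that agrees with $g$. So $E$ vanishes
between the complexes assigned to different components, and $T$ is
presilting.

By Theorem \ref{gvec}, every two-term presilting complex is isomorphic
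to one of the complexes $T$. Their indecomposable summands are among the
$P_v$, the $P_v[1]$, the complexes $X(k)$ of the stars of sign $1$, and
the dual complexes of the stars of sign $-1$. This list is finite.
\end{proof}

\section{The $h$-polynomial of a constellation}\label{hpol}

The Eulerian polynomials $A_r(t)$, $r\geq1$, are determined by
\begin{equation}\label{euler}
\sum_{b\geq 1}b^rt^b=\frac{tA_r(t)}{(1-t)^{r+1}}.
\end{equation}
Here $b^r$ is the order polynomial of an antichain with $r$ elements. We
only need $A_1(t)=1$ and $A_2(t)=1+t$.

Call a set $S$ of edges of $\Gamma$ \emph{coherent} if no element of $V$
is both a positive end and a negative end of edges in $S$. Equivalently,
edges of $S$ that belong to different stars have no common end. Let
$\kappa(S)$ be the number of stars that have an edge in $S$, and let
$N_S=\prod_{a\in S}N_a$. The coherent sets play the role that the
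saturated posets play in \cite{branden}.

\begin{theorem}\label{main}
For every signed constellation $\Gamma$,
\[
\gamma(\Lambda_\Gamma;z)=\sum_{S\text{ coherent}}N_S\,z^{\kappa(S)}.
\]
\end{theorem}

\begin{proof}
A two-term presilting complex is specified by a face of
$\Delta(\Lambda_\Gamma)$ and a positive multiplicity for each vertex of
that face. So \eqref{hdef} and Theorem \ref{classification} give
\[
\frac{h(\Lambda_\Gamma;t)}{(1-t)^n}
=\sum_{g\in\Z^V}\ \prod_{v\in V}t^{m_v(g)}.
\]
For an edge $a$ with leaf $v$ and center $c$, put
\[
D_a(g)=t^{(|g_v|-N_a|g_c|)_+}-t^{|g_v|}.
\]
If $a$ agrees with $g$, then $t^{m_v(g)}=t^{|g_v|}+D_a(g)$. Expanding
the product, we obtain
\begin{equation}\label{split}
\frac{h(\Lambda_\Gamma;t)}{(1-t)^n}
=\sum_S\sum_g\ \prod_{a\in S}D_a(g)\prod_{v\notin L(S)}t^{|g_v|}.
\end{equation}
Here $L(S)$ is the set of leaves of the edges in $S$, and the inner sum
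is over those $g$ with which all edges of $S$ agree. Such $g$ exist only
if $S$ is coherent. In that case the condition prescribes a nonzero sign
for $g_v$ at each end $v$ of an edge of $S$, and leaves the other
coordinates free. No center of an edge of $S$ lies in $L(S)$, so only
finitely many $g$ contribute to any given power of $t$.

The inner sum in \eqref{split} now factors. An element of $V$ that is
not an end of an edge of $S$ contributes
\[
\sum_{p\in\Z}t^{|p|}=\frac{1+t}{1-t}.
\]
Consider a star with $r\geq1$ edges $a_1,\ldots,a_r$ in $S$, and fix the
absolute value $b\geq 1$ of $g$ at its center. Summing over the
coordinate at the leaf of $a_i$ gives
\[
\sum_{p\geq 1}\big(t^{(p-N_{a_i}b)_+}-t^p\big)=N_{a_i}b.
\]
By \eqref{euler}, and since $r\leq 2$, the star contributes
\[
N_{a_1}\cdots N_{a_r}\frac{tA_r(t)}{(1-t)^{r+1}}
=N_{a_1}\cdots N_{a_r}\,\frac{t}{(1+t)^2}
\Big(\frac{1+t}{1-t}\Big)^{r+1}.
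\]
It accounts for $r+1$ elements of $V$. Multiplying all the factors, we
find that the term of $S$ in $h(\Lambda_\Gamma;t)$ is
$N_S\,t^{\kappa(S)}(1+t)^{n-2\kappa(S)}$.
\end{proof}

For example, a single star with all weights equal to $1$, on a set $V$
with no other elements, gives a path algebra of type $A_2$ or $A_3$. The
theorem gives $\gamma=1+z$ and $\gamma=1+3z$ respectively, and thus the
Narayana polynomials $1+3t+t^2$ and $1+6t+6t^2+t^3$.

\section{Real-rootedness and log-concavity}\label{counter}

We first settle Question \ref{question} (a) and (b) in every rank.

\begin{theorem}\label{six}
Let $n$ be a positive integer.
\begin{itemize}
\item If $n\leq 5$, the $h$-polynomial of every $\tau$-tilting finite
algebra of rank $n$ is real-rooted and log-concave.
\item If $n\geq 6$, there is a $\tau$-tilting finite algebra of rank $n$
whose $h$-polynomial is neither real-rooted nor log-concave.
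\end{itemize}
\end{theorem}

\begin{proof}
A real-rooted polynomial with nonnegative coefficients is log-concave,
by Newton's inequalities. So the first statement follows from Theorems
\ref{gvec} and \ref{galthm}, and for the second it suffices to violate
log-concavity.

Take a star $s$ with center $u$ and leaves $v,w$. Join each of $u,v,w$
to a new element of its own by a star with one edge, choosing the signs
so that $u,v,w$ receive the opposite of their signs in $s$. Give all
five edges the weight $N$. This is a signed constellation $\Gamma$ on
six elements. Sorting the coherent sets by the number of edges of $s$
that they contain, Theorem \ref{main} gives
\begin{align*}
\gamma(\Lambda_\Gamma;z)&=(1+Nz)^3+2Nz(1+Nz)+N^2z\\
&=1+(N^2+5N)z+5N^2z^2+N^3z^3.
\end{align*}
Adding $n-6$ elements that belong to no star does not change this
polynomial. For fixed $n$ and $N\to\infty$, it follows from
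\eqref{gamma} that
\[
h_1\sim N^2,\qquad h_2=O(N^2),\qquad h_3\sim N^3.
\]
Hence $h_2^2<h_1h_3$ for all large $N$.
\end{proof}

For $n=6$ and $N=64$ the $h$-vector is
\[
(1,\ 4422,\ 38159,\ 329620,\ 38159,\ 4422,\ 1),
\]
and $38159^2=1456109281<1457579640=4422\cdot 329620$.

Real-rootedness fails even when all weights are $1$.

\begin{proposition}
There is a representation-finite algebra of rank $9$ with radical square
zero whose $h$-polynomial is not real-rooted.
\end{proposition}

\begin{proof}
Start again from a star $s$ with center $u$ and leaves $v,w$. Make each
of $u,v,w$ the center of a further star with two new leaves, in which it
has the opposite of its sign in $s$. Give all edges the weight $1$. The
resulting algebra $\Lambda$ has rank $9$ and radical square zero. Its
separated quiver consists of four components of type $A_3$ and of
isolated vertices. An algebra with radical square zero whose separated
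quiver is a disjoint union of Dynkin quivers is representation-finite
\cite[Chapter X]{ars}, so $\Lambda$ is representation-finite. By Theorem
\ref{main},
\[
\gamma(\Lambda;z)=(1+3z)^3+2z(1+3z)+z=1+12z+33z^2+27z^3.
\]
This cubic has discriminant $-783$, so it has a non-real zero $z_0$. Any
solution of $t=z_0(1+t)^2$ is a non-real zero of $h(\Lambda;t)$.
\end{proof}

\section{Limits of $h$-polynomials}\label{limits}

In the proof of Theorem \ref{six}, a star with two leaves competes for
its vertices with stars that have one leaf. By linking several such
competitions in a chain we can approximate any element of $S_+^d$.

\begin{theorem}\label{universal}
Let $d\geq 2$, let $m=\lfloor d/2\rfloor$, and let $p(t)\in S_+^d$. Then
$t^mp(t)$ is a coefficientwise limit of positive multiples of
$h$-polynomials of $\tau$-tilting finite algebras of rank $d+2m$.
\end{theorem}

\begin{proof}
Adding to a constellation an element that belongs to no star multiplies
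its $h$-polynomial by $1+t$. Since $S_+^{2m+1}=(1+t)S_+^{2m}$, we may
assume that $d=2m$. Write
\[
p(t)=\sum_{j=0}^mc_jt^j(1+t)^{2m-2j}.
\]
The set of limits in question is closed, so we may also assume that all
$c_j$ are positive. Put $\lambda_i=c_i/c_{i-1}$.

Let $V$ consist of the $4m$ elements $u_i,v_i,r_i,w_{i-1}$, where
$1\leq i\leq m$. For a positive integer $N$, let $\Gamma_N$ consist of
the stars in Table \ref{stars}.

\begin{table}[ht]
\caption{The stars of $\Gamma_N$.}\label{stars}
\begin{tabular}{|l|l|l|l|l|}\hline
star & center & leaves & sign & weight of each edge\\ \hline\hline
$s_i$, $i<m$ & $u_i$ & $v_i,\ w_i$ & $(-1)^i$ & $N^2$\\ \hline
$s_m$ & $u_m$ & $v_m$ & $(-1)^m$ & $N^4$\\ \hline
$s_i'$ & $u_i$ & $r_i$ & $(-1)^{i+1}$ &
$\lceil\lambda_iN^3\rceil$\\ \hline
$s_i''$ & $v_i$ & $w_{i-1}$ & $(-1)^i$ & $N$\\ \hline
\end{tabular}
\end{table}

The element $u_i$ has opposite signs in $s_i$ and $s_i'$, and $v_i$ has
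opposite signs in $s_i$ and $s_i''$. For $1\leq i<m$ the element $w_i$
has sign $(-1)^{i+1}$ in $s_i$ and sign $(-1)^i$ in $s_{i+1}''$. The
remaining elements belong to one star each. So $\Gamma_N$ is a signed
constellation.

Let $S$ be coherent, and let $S_i$ be the set of its edges in the stars
$s_i,s_i',s_i''$. Call $S_i$ \emph{joined} if it consists of all edges
of $s_i$, and \emph{split} if it consists of the edges of $s_i'$ and
$s_i''$. As $N\to\infty$,
\[
N^{-4}N_{S_i}\longrightarrow
\begin{cases}
1&\text{if $S_i$ is joined,}\\
\lambda_i&\text{if $S_i$ is split,}\\
0&\text{otherwise.}
\end{cases}
\]
Indeed, the edge of $s_i'$ meets every edge of $s_i$, and the edge of
$s_i''$ meets $u_iv_i$. So in the last case $S_i$ is empty, or is a
single edge of weight $O(N^3)$, or consists of $u_iw_i$ and the edge of
$s_i''$, whose weights have product $N^3$.

It remains to find the coherent sets in which every $S_i$ is joined or
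split. The only common ends of edges with different indices $i$ are the
elements $w_i$, $1\leq i<m$. They impose exactly the condition that
$S_i$ is not joined when $S_{i+1}$ is split. Hence there is one such set
for each $j=0,\ldots,m$, namely the set in which $S_1,\ldots,S_j$ are
split and $S_{j+1},\ldots,S_m$ are joined. It has
$\kappa(S)=2j+(m-j)=m+j$. By Theorem \ref{main},
\[
c_0N^{-4m}\gamma(\Lambda_{\Gamma_N};z)\longrightarrow
\sum_{j=0}^mc_0\lambda_1\cdots\lambda_j\,z^{m+j}
=\sum_{j=0}^mc_jz^{m+j}.
\]
Since the rank is $4m$, \eqref{gamma} shows that
$c_0N^{-4m}h(\Lambda_{\Gamma_N};t)\to t^mp(t)$.
\end{proof}

Consider a property of polynomials that is preserved under limits in
bounded degree, under multiplication by positive constants, and under
multiplication and division by $t$. If it holds for the $h$-polynomials
of all $\tau$-tilting finite algebras, then by Theorem \ref{universal}
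it holds throughout $S_+^d$ for every $d\geq2$. In this sense no such
property can go beyond Question \ref{question} (c). We end with three
concrete consequences.

\begin{corollary}
The zeros of the $h$-polynomials of $\tau$-tilting finite algebras are
dense in $\C$.
\end{corollary}

\begin{proof}
Let $\zeta$ be non-real with $|\zeta|\neq 1$. Such numbers are dense.
The number $z_0=\zeta/(1+\zeta)^2$ is non-real, so some power $z_0^k$,
$k\geq 1$, has nonpositive real part. Then
$q(z)=(z^k-z_0^k)(z^k-\overline{z_0}^{\,k})$ has nonnegative
coefficients, and
\[
p(t)=(1+t)^{4k}q\big(t/(1+t)^2\big)
\]
is a nonzero element of $S_+^{4k}$ with $p(\zeta)=0$. By Theorem
\ref{universal} and Hurwitz's theorem, $\zeta$ is a limit of zeros of
$h$-polynomials.
\end{proof}

\begin{corollary}
For every $m\geq 2$ there is a $\tau$-tilting finite algebra of rank
$4m$ such that
\[
h_i^2<h_{i-1}h_{i+1}\qquad\text{whenever }m<i<3m\text{ and }i\neq 2m.
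\]
\end{corollary}

\begin{proof}
Let $p(t)=\sum_{j=0}^mR^{j^2}t^j(1+t)^{2m-2j}$. For $0\leq j\leq m$ the
coefficient $p_j$ of $t^j$ is asymptotic to $R^{j^2}$ as $R\to\infty$.
So for large $R$ we have $p_j^2<p_{j-1}p_{j+1}$ for $0<j<m$, and by
symmetry also for $m<j<2m$. After a shift by $m$, these strict
inequalities hold for every polynomial sufficiently close to $t^mp(t)$.
Now apply Theorem \ref{universal}.
\end{proof}

Although the $h$-vector is always unimodal, the numbers of $\tau$-rigid
pairs need not be.

\begin{corollary}
For every $q\geq 1$ there are a $\tau$-tilting finite algebra $\Lambda$
and indices $i_0<j_1<i_1<\cdots<j_q<i_q$ such that
\begin{equation}\label{peaks}
f_{i_0}(\Lambda)>f_{j_1}(\Lambda)<f_{i_1}(\Lambda)>\cdots
>f_{j_q}(\Lambda)<f_{i_q}(\Lambda).
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{hdef} and \eqref{gamma}, an algebra of rank $n$ satisfies
\[
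\sum_if_i(\Lambda)x^i
=\sum_k\gamma_k(\Lambda)\,x^k(1+x)^k(1+2x)^{n-2k}.
\]
Let $D$ be a positive integer, and put $m=12qD$, $n=4m$ and
\[
B_k(x)=x^k\Big(\frac{1+x}{2}\Big)^k\Big(\frac{1+2x}{3}\Big)^{n-2k}.
\]
The numbers $k_l=m+12Dl$, $0\leq l\leq q$, lie between $m$ and $2m$. By
Theorem \ref{universal} with $d=2m$, the polynomial
$F=B_{k_0}+\cdots+B_{k_q}$ is a limit of positive multiples of
polynomials $\sum_if_i(\Lambda)x^i$. It therefore suffices to prove
\eqref{peaks} for the coefficients of $F$.

The polynomial $B_k$ is the probability generating function of $k$ plus
a sum of $n-k$ independent random variables with values in $\{0,1\}$.
Its mean is $2n/3+k/6$, and its variance is at most $n/4=m$. In
particular, the mean of $B_{k_l}$ is the integer $\mu_l=34qD+2Dl$. By
Chebyshev's inequality, at least $3/4$ of its mass lies within
$2\sqrt m$ of $\mu_l$. So there is an index $i_l$ with
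$|i_l-\mu_l|\leq 2\sqrt m$ at which the coefficient of $F$ is at least
\[
\frac{3}{4(4\sqrt m+1)}.
\]
For $1\leq l\leq q$ the index $j_l=\mu_l-D$ is at distance at least $D$
from all the means. By the same inequality, the coefficient of $F$ at
$j_l$ is at most $(q+1)m/D^2$. For fixed $q$ the first bound has order
$D^{-1/2}$ and the second has order $D^{-1}$, while $2\sqrt m<D$ for
large $D$. The required inequalities follow for all large $D$.
\end{proof}

\end{document}
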